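\documentclass[a4paper,11pt]{article}

\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[margin=2.5cm]{geometry}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\HH}{\mathbb H}
\newcommand{\D}{\mathcal D}
\newcommand{\q}{\operatorname{q}}
\newcommand{\Imp}{\operatorname{Im}}
\newcommand{\sign}{\operatorname{sign}}
\newcommand{\SL}{\mathrm{SL}_2(\Z)}
\newcommand{\II}{I\!I}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\down}{{\downarrow_H}}
\newcommand{\matr}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}

\newcommand{\mainTheorem}{Suppose that the discriminant form $\D$ has even signature and that the integer $m>6$ is congruent to $\sign(\D)$ modulo $8$ and exceeds the $p$-rank of $\D$ for every prime $p$. Then $\II_{m,0}(\D)$ is non-empty. If, for the lattices $L$ in this genus, $L\otimes_\Z\Z_p$ splits a hyperbolic plane for every prime $p$, then
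\[ \mathrm{S}_k(\D)\subset\Theta_{m,k}(\D) \]
for every integer $k\geq m/2$.}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prp}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}

\begin{document}

\begin{center}
{\Large\bf An elementary solution of the basis problem\\[2mm]
for the Weil representation}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vspace*{8mm}
\begin{center}
\begin{minipage}{.8\textwidth}
\noindent
{\small By a theorem of M\"uller, every cusp form for the Weil representation is a linear combination of theta series from a given genus, provided that the lattices have even rank greater than $6$ and locally split a hyperbolic plane. We give a short proof which uses only elliptic modular forms. It consists in unfolding the product of a binary theta series and an Eisenstein series and then applying the trivial bound for Fourier coefficients.}
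\end{minipage}
\end{center}

\vspace*{8mm}
\begin{tabular}{rl}
1 & Introduction \\
2 & The Weil representation \\
3 & Vector valued Eisenstein series \\
4 & The space of theta series
\end{tabular}
\vspace*{6mm}

\section{Introduction}

Consider an even lattice $L$ in a Euclidean space of even dimension $m$, and a harmonic polynomial $P$ on this space which is homogeneous of degree $h$. Write $\q(\alpha)=(\alpha,\alpha)/2$ and $e(z)=e^{2\pi iz}$. The series $\sum_{\alpha\in L}P(\alpha)e(\q(\alpha)\tau)$ is then a modular form of weight $k=m/2+h$, and the basis problem asks which modular forms are linear combinations of such series. Eichler \cite{E} treated newforms of square-free level, and Waldspurger \cite{Wal} newforms of arbitrary level. For Siegel modular forms of square-free level see \cite{BKS}.

If one sums over the dual lattice $L'$ and keeps track of the cosets of $L$, one obtains the series
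\[ \theta_{L,P}(\tau)\coloneqq\sum_{\alpha\in L'}P(\alpha)e(\q(\alpha)\tau)e^{\alpha+L} \]
with values in the group algebra $\C[L'/L]$. It transforms under the Weil representation of $\SL$. Given a discriminant form $\D$, the genus $\II_{m,0}(\D)$ consists of the positive-definite even lattices $L$ of rank $m$ which admit an isomorphism of discriminant forms $\sigma:\D\to L'/L$. Each such $\sigma$ turns $\theta_{L,P}$ into a $\C[\D]$-valued form $\sigma^*\theta_{L,P}$. Let $\Theta_{m,k}(\D)$ be the span of these forms for all $L$, all $\sigma$ and all $P$ of degree $k-m/2$, and let $\mathrm{S}_k(\D)$ be the space of cusp forms of weight $k$. Our purpose is to give a simple proof of the following result of M\"uller \cite[Theorem 6.7]{Mu}, which is Theorem \ref{thm:Main} below:

\medskip
{\em \mainTheorem}
\medskip

M\"uller uses the doubling method. He combines the Siegel--Weil formula in genus $2$, a pullback formula and equivariant differential operators to express a map onto the cuspidal theta series as an infinite sum of vector valued Hecke operators. Its injectivity follows from an Euler product and a separate study of the primes dividing the level. Huang, Li, M\"uller and Ye \cite{HLMY} adapted this method to odd rank, a case which we do not consider. The proof given here needs none of these tools. It runs as follows.

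Let $f$ be a cusp form with coefficients $a(\gamma,n)$ which is orthogonal to $\Theta_{m,k}(\D)$. Choose $L$ in the genus and a rational plane $W\subset L\otimes\R$. The lattice $L$ is glued together from $A=L\cap W$ and $K=L\cap W^\bot$, and it stays in its genus if we vary $K$ in its own. The Eisenstein series $E$ of weight $m/2-1\geq3$ is a linear combination of theta series from the genus of $K$. So the product $\theta_{A,P}\otimes E$ gives an element of $\Theta_{m,k}(\D)$, where $P$ is the $h$-th power of a complex coordinate on $W$. We use a plane because, unlike a line, it carries harmonic polynomials of every degree. Unfolding the scalar product with $f$ yields a linear relation between the coefficients of $f$, indexed by $L'\cap W$. Next we move $W$ so that it always contains a given primitive vector $\lambda\in L'$, while the points of $L'\cap W$ outside $\Z\lambda$ go to infinity. If $\lambda$ has class $\gamma$ and $\q(\lambda)=n$, the relation becomes
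\[ \sum_{l=1}^\infty \frac{a(l\gamma,l^2n)}{l^{k+m/2-2}}=0. \]
The local hyperbolic planes ensure that every index $(\gamma,n)$ occurs. Since $a(\gamma,n)=O(n^{k/2})$ and $\zeta(m/2-2)<2$, these relations force $f=0$.

Several of the ingredients have been used before. The unfolding is Rankin's \cite{R}. Splitting a theta function along a plane and replacing one factor by an Eisenstein series is familiar from the work of Bruinier and Yang on CM values \cite{BY}, where it is the binary factor that is replaced. Closest to our argument is Metzler's proof \cite{Me} of the injectivity of the Kudla--Millson lift in signature $(n,2)$. He deduces the vanishing of Dirichlet series in the coefficients of $f$ from cycle integrals and then isolates single coefficients; see \cite{Y} for a unitary counterpart. Hyperbolic planes also enter the earlier injectivity theorems in \cite{Br} and, in the local form needed here, in \cite{MZ}. The statement about $E$ is a weak form of Siegel's theorem. We prove it from Eichler's commutation relation (cf.\ \cite{Wg}), by a variant of the known argument with Hecke operators which goes back to Andrianov (cf.\ \cite{F} and \cite[Section 3]{BZ}). What we add to these ideas is the family of moving planes, which handles all weights and all levels at once.

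Section \ref{sec:Weil} fixes the notation and collects standard facts. Section \ref{sec:Eis} deals with the Eisenstein series, and Section \ref{sec:Theta} contains the proof of the theorem.

\section{The Weil representation}\label{sec:Weil}

The material in this section is standard. More details can be found in \cite{Bo}, \cite{Br} and \cite{N}.

\subsection*{Modular forms}

Let $\D$ be a discriminant form, that is, a finite abelian group with a non-degenerate $\Q/\Z$-valued quadratic form $\q$, and assume that $\sign(\D)\in\Z/8\Z$ is even. We give $\C[\D]$ the scalar product $\langle\cdot,\cdot\rangle$, antilinear in the second variable, for which the standard basis $(e^\gamma)_{\gamma\in\D}$ is orthonormal. The generators $T=\matr{1}{1}{0}{1}$ and $S=\matr{0}{-1}{1}{0}$ of $\Gamma=\SL$ act in the Weil representation by the unitary operators
\[ \rho_\D(T)e^\gamma=e(\q(\gamma))e^\gamma,\qquad
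\rho_\D(S)e^\gamma=\frac{e(-\sign(\D)/8)}{\sqrt{|\D|}}\sum_{\beta\in\D}e(-(\gamma,\beta))e^\beta. \]
For $g:\HH\to\C[\D]$, $k\in\Z$ and $M=\matr{*}{*}{c}{d}\in\Gamma$ put
\[ (g|_kM)(\tau)\coloneqq(c\tau+d)^{-k}\rho_\D(M)^{-1}g(M\tau). \]
The finite-dimensional space $\mathrm{M}_k(\D)$ consists of the holomorphic functions $f$ which are invariant under this action and have an expansion
\[ f(\tau)=\sum_{\gamma\in\D}\ \sum_{n\in\q(\gamma)+\Z,\ n\geq0}a_f(\gamma,n)e(n\tau)e^\gamma, \]
and $\mathrm{S}_k(\D)$ is the subspace of forms without constant term. From $\rho_\D(-I)e^\gamma=(-1)^{\sign(\D)/2}e^{-\gamma}$ we get
\begin{equation}\label{eq:Sign}
a_f(-\gamma,n)=(-1)^{k-\sign(\D)/2}a_f(\gamma,n).
\end{equation}
With $\tau=x+iy$, the Petersson product of $f\in\mathrm{S}_k(\D)$ and $g\in\mathrm{M}_k(\D)$ is $(f,g)=\int_{\Gamma\backslash\HH}\langle f,g\rangle y^{k-2}\dd x\dd y$.

Let $f$ be a cusp form of weight $k>0$. Then $y^k\|f\|^2$ is bounded on $\HH$, so that
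\[ \sum_{\gamma,n}|a_f(\gamma,n)|^2e^{-4\pi ny}=\int_0^1\|f(x+iy)\|^2\dd x=O(y^{-k}). \]
Taking $y=1/X$ gives $\sum_\gamma\sum_{n\leq X}|a_f(\gamma,n)|^2=O(X^k)$. Keeping a single term, or summing over dyadic intervals, we obtain
\begin{equation}\label{eq:Hecke}
\sup_{\gamma,\,n>0}\frac{|a_f(\gamma,n)|}{n^{k/2}}<\infty\qquad\text{and}\qquad\sum_{\gamma,\,n>0}\frac{|a_f(\gamma,n)|^2}{n^{k+1/4}}<\infty.
\end{equation}

\subsection*{Theta series}

For $L$ and $P$ as in the introduction, Poisson summation shows that $\theta_{L,P}\in\mathrm{M}_{m/2+h}(L'/L)$ (see \cite[Theorem 4.1]{Bo}). Its constant term is $P(0)e^0$. We write $\theta_L$ for $\theta_{L,1}$. Two operations on theta series will be needed.

First, $\rho_{\D_1\oplus\D_2}=\rho_{\D_1}\otimes\rho_{\D_2}$ and $\theta_{L_1,P_1}\otimes\theta_{L_2,P_2}=\theta_{L_1\oplus L_2,P_1P_2}$. Hence
\begin{equation}\label{eq:Tensor}
\Theta_{m_1,k_1}(\D_1)\otimes\Theta_{m_2,k_2}(\D_2)\subset\Theta_{m_1+m_2,k_1+k_2}(\D_1\oplus\D_2).
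\end{equation}

Secondly, let $H\subset\D$ be a subgroup on which $\q$ vanishes. The discriminant form $H^\bot/H$ has signature $\sign(\D)$ and order $|\D|/|H|^2$. The isotropic descent $\down:\C[\D]\to\C[H^\bot/H]$ sends $e^\gamma$ to $e^{\gamma+H}$ if $\gamma\in H^\bot$ and to $0$ otherwise. It commutes with the Weil representations. This is clear for $T$, and for $S$ it holds because $\sum_{\beta\in H}e(-(\gamma,\beta))$ equals $|H|$ if $\gamma\in H^\bot$ and $0$ otherwise. Given an even lattice $N$ and an identification $N'/N=\D$, the preimage $L\subset N'$ of $H$ is an even lattice whose dual is the preimage of $H^\bot$. Thus $L'/L=H^\bot/H$ and $\down(\theta_{N,P})=\theta_{L,P}$, which shows that
\begin{equation}\label{eq:Descent}
\down(\Theta_{m,k}(\D))\subset\Theta_{m,k}(H^\bot/H).
\end{equation}

\section{Vector valued Eisenstein series}\label{sec:Eis}

In this section we obtain the Eisenstein series as a limit of averages of theta series. Let $K$ be a positive-definite even lattice of even rank $2\kappa\geq6$ and put $\D=K'/K$. The constant function $e^0$ is invariant under $\Gamma_\infty=\{\pm T^j\mid j\in\Z\}$ in weight $\kappa$. As $\kappa\geq3$, the series
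\[ E_\D\coloneqq\sum_{M\in\Gamma_\infty\backslash\Gamma}e^0|_\kappa M \]
converges absolutely to an element of $\mathrm{M}_\kappa(\D)$ with constant term $e^0$. Its other coefficients are found in the usual way, by grouping the bottom rows $(c,d)$ according to $c$ and $d\bmod c$ and integrating $(c\tau+d)^{-\kappa}e(-n\tau)$ over a horizontal line. For positive $n\in\q(\gamma)+\Z$ this gives
\begin{equation}\label{eq:EisCoeff}
a_{E_\D}(\gamma,n)=\frac{(-2\pi i)^\kappa}{(\kappa-1)!}\,n^{\kappa-1}\sum_{c=1}^\infty\frac1{c^{\kappa}}\sum_{\substack{0\leq d<c\\ \gcd(c,d)=1}}\langle\rho_\D(M_{c,d})^{-1}e^0,e^\gamma\rangle\,e(nd/c),
\end{equation}
where $M_{c,d}\in\Gamma$ has bottom row $(c,d)$.

For $\gamma\in\D$ and $n\in\Q$ let $r(\gamma,n)$ be the number of vectors $\alpha$ in the coset $\gamma$ with $\q(\alpha)=n$. The following is a form of Eichler's commutation relation.

\begin{lem}\label{lem:Eichler}
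For every prime $p\equiv1\bmod4|\D|$ there is a form $\vartheta_p\in\Theta_{2\kappa,\kappa}(\D)$ with coefficients
\[ a_{\vartheta_p}(\gamma,n)=\frac{r(\gamma,pn)+p^{\kappa-1}r(\gamma,n/p)}{1+p^{\kappa-1}}. \]
\end{lem}
\begin{proof}
Note that $2|\D|\q$ is integral on $K'$ and that $p$ acts as the identity on $\D$. The quadratic space $K'/pK'\cong K/pK$ over $\mathbb F_p$ has determinant $|\D|$. By quadratic reciprocity $(-1)^\kappa|\D|$ is a square modulo $p$, so this space is a sum of $\kappa$ hyperbolic planes. Let $X$ be a totally isotropic subspace of dimension $\kappa$ and $\Lambda_X\subset K'$ its preimage.

Since $\Lambda_X\cap K$ has index $p^\kappa$ in $K$, the lattice $K_X\coloneqq p^{-1/2}(\Lambda_X\cap K)$ has determinant $|\D|$. Since $X$ is totally isotropic, $K_X$ is even and $p^{-1/2}\Lambda_X\subset K_X'$. The map $p^{-1/2}\alpha\mapsto\alpha+K$ induces a group isomorphism $p^{-1/2}\Lambda_X/K_X\to\D$, because $\Lambda_X\supset pK'$. Comparing orders we see that $K_X'=p^{-1/2}\Lambda_X$. The isomorphism preserves the quadratic forms: for $\alpha\in\Lambda_X$ the integer $2|\D|\q(\alpha)$ is divisible by $p$, so that $\q(\alpha)-\q(\alpha)/p=(p-1)\q(\alpha)/p\in\Z$. Therefore the theta series of $K_X$ gives the element
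\[ \sum_{\alpha\in\Lambda_X}e(\q(\alpha)\tau/p)e^{\alpha+K}\in\Theta_{2\kappa,\kappa}(\D). \]

Let $\vartheta_p$ be the average of these forms over all $X$. There are $(p^\kappa-1)(1+p^{\kappa-1})$ non-zero isotropic vectors in $K'/pK'$. They form one orbit under the orthogonal group by Witt's theorem, and each $X$ contains $p^\kappa-1$ of them. So each of them lies in a proportion $1/(1+p^{\kappa-1})$ of the spaces $X$. Now let $n\in\q(\gamma)+\Z$. All $r(\gamma,pn)$ vectors $\alpha\in\gamma$ with $\q(\alpha)=pn$ are isotropic modulo $p$. Exactly $r(\gamma,n/p)$ of them lie in $pK'$, and these belong to every $\Lambda_X$. This gives the formula.
\end{proof}

\begin{prp}\label{prp:Siegel}
We have $E_\D\in\Theta_{2\kappa,\kappa}(\D)$.
\end{prp}
\begin{proof}
For $j\geq1$ choose a prime $p=p_j\equiv1\bmod 4|\D|\,j!$. Fix $\gamma\in\D$ and a positive $n\in\q(\gamma)+\Z$. In the sum over $c$ in (\ref{eq:EisCoeff}), the terms with $c\leq j$ do not change when $n$ is replaced by $pn$, and the $c$-th term is always bounded by $c^{1-\kappa}\leq c^{-2}$. Hence
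\[ p^{1-\kappa}a_{E_\D}(\gamma,pn)\longrightarrow a_{E_\D}(\gamma,n)\qquad(j\to\infty). \]
As $\theta_K-E_\D$ is a cusp form, $r(\gamma,pn)=a_{E_\D}(\gamma,pn)+O(p^{\kappa/2})$ by (\ref{eq:Hecke}), and $\kappa/2<\kappa-1$. Moreover $r(\gamma,n/p)=0$ for large $p$, and $\vartheta_p$ has constant term $e^0$. So $\vartheta_{p_j}$ tends to $E_\D$ coefficientwise. Being finite-dimensional, $\Theta_{2\kappa,\kappa}(\D)$ is closed under such limits.
\end{proof}

\section{The space of theta series}\label{sec:Theta}

In this section we derive linear relations between the coefficients of a cusp form which is orthogonal to all theta series, and we deduce the theorem from them.

Let $m\geq8$ be even, $k=m/2+h$ with $h\in\Z_{\geq0}$, and $f\in\mathrm{S}_k(\D)$. Take $L\in\II_{m,0}(\D)$ and identify $L'/L$ with $\D$ by an arbitrary isomorphism. For $\alpha\in L'$ we abbreviate $a(\alpha)=a_f(\alpha+L,\q(\alpha))$. Let $\lambda,\mu$ be part of a basis of $L'$ and put $n=\q(\lambda)$. There is a unique $z\in\HH$ such that
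\[ \q(u\lambda+v\mu)=n|u+vz|^2\qquad\text{for all }u,v\in\R, \]
and $\Imp(z)$ is the distance from $\mu$ to $\R\lambda$ divided by the length of $\lambda$. We begin with an estimate.

\begin{lem}\label{lem:Tail}
If $\Imp(z)\geq1$, then
\[ \sum_{v\in\Z\setminus\{0\}}\ \sum_{u\in\Z}\frac{|a(u\lambda+v\mu)|}{|u+vz|^{2k-2-h}}=O\bigl(\Imp(z)^{-5/4}\bigr), \]
where the implied constant depends only on $f$ and $n$.
\end{lem}
\begin{proof}
Fix $v\neq0$ and put $t=|v|\Imp(z)$. We have $|u+vz|\geq t\geq1$ and $2k-2-h=k+m/2-2\geq k+2$. By the Cauchy--Schwarz inequality the sum over $u$ is at most
\[ \biggl(\sum_{u\in\Z}\frac{|a(u\lambda+v\mu)|^2}{|u+vz|^{2k+1/2}}\biggr)^{1/2}\biggl(\sum_{u\in\Z}\frac1{|u+vz|^{7/2}}\biggr)^{1/2}. \]
The function $u\mapsto\q(u\lambda+v\mu)$ takes each value at most twice, so by (\ref{eq:Hecke}) the first sum is bounded in terms of $f$ and $n$. The second sum is at most $t^{-7/2}+\int_\R(s^2+t^2)^{-7/4}\dd s=O(t^{-5/2})$. Hence $v$ contributes $O(|v|^{-5/4}\Imp(z)^{-5/4})$, and we can sum over $v$.
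\end{proof}

The next result is the main step of the proof.

\begin{prp}\label{prp:Plane}
If $f$ is orthogonal to $\Theta_{m,k}(\D)$ and $\Imp(z)\geq1$, then
\[ \sum_{(u,v)\in\Z^2\setminus\{0\}}a(u\lambda+v\mu)\frac{(u+v\overline z)^h}{|u+vz|^{2k-2}}=0. \]
\end{prp}
\begin{proof}
The series converges absolutely, by Lemma \ref{lem:Tail} for $v\neq0$ and by (\ref{eq:Hecke}) for $v=0$.

Let $W=\R\lambda+\R\mu$, so that $L'\cap W=\Z\lambda+\Z\mu$. The map $u\lambda+v\mu\mapsto u+vz$ is a similarity from $W$ to $\C$. Therefore $P(u\lambda+v\mu)\coloneqq(u+vz)^h$ is a harmonic polynomial on $W$. The even lattices $A=L\cap W$ and $K=L\cap W^\bot$ have ranks $2$ and $2\kappa=m-2\geq6$. The group $H=L/(A\oplus K)$ is isotropic in $A'/A\oplus K'/K$, with $H^\bot=L'/(A\oplus K)$ and $H^\bot/H=\D$. Proposition \ref{prp:Siegel}, together with (\ref{eq:Tensor}) and (\ref{eq:Descent}), shows that
\[ F\coloneqq\down(\theta_{A,P}\otimes E_{K'/K})\in\Theta_{m,k}(\D). \]
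Since $A'\cap L'=W\cap L'$, we have
\[ g\coloneqq\down(\theta_{A,P}\otimes e^0)=\sum_{\alpha\in L'\cap W}P(\alpha)e(\q(\alpha)\tau)e^{\alpha+L}. \]
The form $\theta_{A,P}$ is modular of weight $1+h=k-\kappa$, and $\down$ commutes with the Weil representations. So $g|_kM=\down(\theta_{A,P}\otimes(e^0|_\kappa M))$ for $M\in\Gamma$, and
\[ F=\sum_{M\in\Gamma_\infty\backslash\Gamma}g|_kM. \]
On the standard fundamental domain $\theta_{A,P}$ and $\sum_M|c\tau+d|^{-\kappa}$ are bounded, hence so is $\sum_M\|g|_kM\|$, while $f$ decays exponentially. We may therefore unfold and get
\begin{align*}
0=(f,F)&=\int_0^\infty\!\!\int_0^1\langle f,g\rangle\,y^{k-2}\dd x\dd y
=\int_0^\infty\sum_{0\neq\alpha\in L'\cap W}a(\alpha)\overline{P(\alpha)}e^{-4\pi\q(\alpha)y}y^{k-2}\dd y\\
&=\frac{(k-2)!}{(4\pi)^{k-1}}\sum_{0\neq\alpha\in L'\cap W}\frac{a(\alpha)\overline{P(\alpha)}}{\q(\alpha)^{k-1}}.
\end{align*}
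The last sum is $n^{1-k}$ times the series in the statement, and its absolute convergence justifies the termwise integration.
\end{proof}

Letting $z$ go to the cusp, we obtain

\begin{cor}\label{cor:Line}
If $f$ is orthogonal to $\Theta_{m,k}(\D)$, then every primitive vector $\lambda\in L'$ satisfies
\[ \sum_{l=1}^\infty\frac{a(l\lambda)}{l^{k+m/2-2}}=0. \]
\end{cor}
\begin{proof}
Extend $\lambda$ to a basis $\lambda,\mu_1,\dots,\mu_{m-1}$ of $L'$ and take $\mu=\mu_1+j\mu_2$ with $j\to\infty$. Then $\Imp(z)\to\infty$, so by Lemma \ref{lem:Tail} the total contribution of the terms with $v\neq0$ in Proposition \ref{prp:Plane} tends to $0$. The terms with $v=0$ do not depend on $j$. As $a(-\alpha)=(-1)^ha(\alpha)$ by (\ref{eq:Sign}), they add up to twice the series above.
\end{proof}

We still have to supply enough primitive vectors. This is a standard local--global argument, and it is the only place where the hyperbolic planes are used. We write $N_p=N\otimes_\Z\Z_p$ for a lattice $N$ and recall that $N'/N=\bigoplus_pN_p'/N_p$.

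\begin{lem}\label{lem:Primitive}
Let $N\in\II_{m,0}(\D)$ be such that $N_p$ splits a hyperbolic plane for every prime $p$. Let $\gamma\in\D$ and let $n\in\q(\gamma)+\Z$ be positive. Then there are a lattice $L\in\II_{m,0}(\D)$, an isomorphism $\sigma:\D\to L'/L$ and a primitive vector $\lambda\in L'$ with $\lambda+L=\sigma(\gamma)$ and $\q(\lambda)=n$.
\end{lem}
\begin{proof}
Identify $\D$ with $N'/N$. By the Hasse--Minkowski theorem a positive-definite rational quadratic form in at least four variables represents every positive rational number (see \cite[Chapter IV, \S3]{Se}). So there is a $\lambda\in N\otimes\Q$ with $\q(\lambda)=n$. For all but finitely many $p$ we have $N_p'=N_p$ and $\lambda$ is a primitive vector of $N_p$. For these $p$ put $g_p=1$.

For each remaining $p$ write $N_p$ as an orthogonal sum $R\oplus(\Z_pb_1+\Z_pb_2)$ with $\q(b_1)=\q(b_2)=0$ and $(b_1,b_2)=1$. The $p$-component $\gamma_p$ of $\gamma$ has a representative $\alpha\in R'$, and $n-\q(\alpha)\in\Z_p$. The vector
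\[ \lambda_p\coloneqq\alpha+b_1+(n-\q(\alpha))b_2 \]
is primitive in $N_p'$, represents $\gamma_p$ and has $\q(\lambda_p)=n$. By Witt's theorem there is an isometry $g_p$ of $N\otimes\Q_p$ with $g_p\lambda_p=\lambda$.

Since $g_p=1$ for almost all $p$, there is a lattice $L\subset N\otimes\Q$ with $L_p=g_pN_p$ for all $p$ (see \cite[Satz 21.5]{Kn}). It is even, and the $g_p$ induce an isomorphism of discriminant forms $\sigma:N'/N\to L'/L$. For every $p$ the vector $\lambda$ is primitive in $L_p'=g_pN_p'$ and represents $\sigma(\gamma_p)$. Hence it has the required properties.
\end{proof}

We now put these results together.

\begin{thm}\label{thm:Main}
\mainTheorem
\end{thm}
\begin{proof}
The first assertion is Nikulin's existence theorem \cite[Corollary 1.10.2]{N}: there is an even lattice of signature $(t_+,t_-)$ with discriminant form $\D$ whenever $t_+-t_-\equiv\sign(\D)\bmod8$ and $t_++t_-$ exceeds all $p$-ranks of $\D$.

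For the second assertion note that $m$ is even, so that $m\geq8$. Let $f\in\mathrm{S}_k(\D)$ be orthogonal to $\Theta_0\coloneqq\Theta_{m,k}(\D)\cap\mathrm{S}_k(\D)$. We have to show that $f=0$. If $k>m/2$, then $\Theta_{m,k}(\D)=\Theta_0$. If $k=m/2$, then $\Theta_{m,k}(\D)=\Theta_0+\C E_\D$, because $E_\D$ lies in $\Theta_{m,k}(\D)$ by Proposition \ref{prp:Siegel} and has the same constant term as every $\sigma^*\theta_L$. Unfolding gives $(f,E_\D)=0$. So in both cases $f$ is orthogonal to all of $\Theta_{m,k}(\D)$.

By (\ref{eq:Hecke}) the supremum $B$ of the numbers $|a_f(\gamma,n)|\,n^{-k/2}$ is finite. For every $\gamma\in\D$ and every positive $n\in\q(\gamma)+\Z$, Lemma \ref{lem:Primitive} and Corollary \ref{cor:Line} give
\[ |a_f(\gamma,n)|\leq\sum_{l=2}^\infty\frac{|a_f(l\gamma,l^2n)|}{l^{k+m/2-2}}\leq Bn^{k/2}\sum_{l=2}^\infty\frac1{l^{m/2-2}}\leq\Bigl(\frac{\pi^2}{6}-1\Bigr)Bn^{k/2}. \]
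Thus $B\leq(\pi^2/6-1)B$. Since $\pi^2/6-1<1$, we conclude that $B=0$, i.e.\ $f=0$.
\end{proof}

\end{document}
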